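\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Heteroclinic connections: a direct construction]
{A direct construction of heteroclinic connections for nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dipierro, Patrizi and Valdinoci
on heteroclinic orbits for strongly nonlocal equations with a modulated
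multi-well potential. We minimize a renormalized energy under a single
constraint, on the position of the nearest step function, and show that
the constraint is not active. No viscosity, penalization, obstacle problem
or glueing is needed.

The modulation is required to be non-degenerate on sufficiently long
intervals. This is used in the original proof, but is missing from the
original statement. We show that the statement is false without it,
already for the Peierls-Nabarro model.
\end{abstract}

\maketitle

\section{Introduction}

A heteroclinic orbit is a trajectory that leaves one equilibrium and
approaches another. For ordinary differential equations such orbits can be
found by minimizing the action, and they are the elementary pieces from
which more intricate trajectories are assembled.

The same question arises for integro-differential equations. In the
Peierls-Nabarro model, an edge dislocation at rest in a crystal is a
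heteroclinic solution of $\sqrt{-\Delta}\,Q+W'(Q)=0$, where the wells
of~$W$ represent the lattice. A perturbation of the crystal is described by
multiplying the potential by a function of the position; see~\cite{survey}
for an account of the model. The resulting problem is not invariant under
translations and its heteroclinics have infinite energy. It was studied by
Dipierro, Patrizi and Valdinoci in~\cite{DPV19}, and our purpose is to give
an elementary proof of their existence result.\medskip

The setting is as follows. We consider the operator
\begin{equation}\label{OP}
\LL Q(x):=\lim_{\varrho\searrow0}\int_{\{|h|>\varrho\}}
\big(Q(x)-Q(x+h)\big)\,K(h)\,dh,
\end{equation}
where $K$ is measurable and even and, for some $\Theta_0\ge\theta_0>0$
and $r_0>0$,
\begin{equation}\label{KER}
\frac{\theta_0\,\chi_{[-r_0,r_0]}(h)}{|h|^{1+2s}}\le K(h)\le
\frac{\Theta_0}{|h|^{1+2s}},\qquad\text{with }s\in\left(\frac14,1\right).
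\end{equation}
This includes the range $s\in\left(\frac14,\frac12\right]$ of~\cite{DPV19}.
The potential $W\in C^2(\R)$ is non-negative, its zero set~$\ZZ$ has no
accumulation points and, for some $c_0$, $C_0$, $\delta_0>0$,
\begin{equation}\label{POT}
c_0\,\xi^2\le W(\zeta+\xi)\le C_0\,\xi^2\qquad
\text{whenever $\zeta\in\ZZ$ and $|\xi|<\delta_0$.}
\end{equation}
The modulation is a measurable function
$a:\R\to[\underline a,\overline a]$, with $\overline a>\underline a>0$, and
we write $\osc a:=\sup a-\inf a$. The non-degeneracy condition
of~\cite{DPV19} asks for $m_1$, $m_2\in\R$ and $\omega$, $\theta$,
$\gamma>0$ such that
\begin{equation}\label{ND}
\begin{split}
&m_2-m_1\ge2\omega+\theta\qquad\text{and}\\
&a(x)-a(x\pm\theta)\ge\gamma\quad\text{for all }
x\in[m_1-\omega,m_1+\omega]\cup[m_2-\omega,m_2+\omega].
\end{split}
\end{equation}
The equation under consideration is
\begin{equation}\label{EQ}
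\LL Q+a(x)\,W'(Q)=0\qquad\text{in }\R.
\end{equation}
A bounded function $Q$ is called a solution if it satisfies~\eqref{EQ} in
the sense of distributions, that is, if
$\int_\R\big(Q\,\LL\varphi+a\,W'(Q)\,\varphi\big)\,dx=0$ for all
$\varphi\in C^\infty_0(\R)$.

\begin{definition}
Two distinct points of $\ZZ$ are \emph{nearest neighbors} if $W$ is
positive between them.
\end{definition}

Our main result is the following.

\begin{theorem}\label{MAIN}
Let $\zeta_1$, $\zeta_2\in\ZZ$ be nearest neighbors. Assume that
\begin{itemize}
\item[(i)] either \eqref{ND} holds with $\omega\ge\omega_0$, where
$\omega_0$ is a constant depending only on $K$, $W$, $\zeta_1$, $\zeta_2$,
$\underline a$, $\overline a$ and the ratio $\gamma/\osc a$,
\item[(ii)] or $a$ is periodic.
\end{itemize}
Then \eqref{EQ} has a continuous solution
$Q^\star:\R\to\big[\min\{\zeta_1,\zeta_2\},\max\{\zeta_1,\zeta_2\}\big]$
such that
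\begin{equation}\label{LIM}
\lim_{x\to-\infty}Q^\star(x)=\zeta_1\qquad\text{and}\qquad
\lim_{x\to+\infty}Q^\star(x)=\zeta_2.
\end{equation}
If $a$ is continuous, $Q^\star$ is also a viscosity solution. If $a$ is
Lipschitz, the limit in~\eqref{OP} exists and \eqref{EQ} holds at every
point.
\end{theorem}

Case (i) is the main theorem of~\cite{DPV19}, with one difference which has
to be stressed: there, the theorem is stated under~\eqref{ND} alone, with no
lower bound on~$\omega$. Its proof does take $\omega$ large, in order to find
a ``clean point'' in $(m_1+1,m_1+\omega)$ (see Section~10 of the arXiv
version of~\cite{DPV19}; the lower bound used there even diverges as the
penalization parameter tends to zero). We do not prove the statement with
arbitrary~$\omega$, because it is false:

\begin{theorem}\label{COUNTER}
Let $\LL=\sqrt{-\Delta}$, that is, $K(h)=1/(\pi h^2)$. Let $W$ be as above,
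let $\zeta_1$, $\zeta_2$ be nearest neighbors and let $\e\in(0,1]$. Then
there is a smooth function $a:\R\to[2,2+\e]$ satisfying~\eqref{ND} for which
no solution of~\eqref{EQ} with values between $\zeta_1$ and $\zeta_2$
satisfies~\eqref{LIM}.
\end{theorem}

Apart from this necessary correction, Theorem~\ref{MAIN} keeps the whole
generality of~\cite{DPV19}. In particular, $K$ may be rough or compactly
supported, $a$ need not be close to a constant, and $\omega_0$ does not
depend on $\theta$ or on $m_2-m_1$. Moreover, case~(ii) covers the model
example of~\cite{DPV19}, namely $a(x)=2+\e\cos(\delta x)$, for all $\e$,
$\delta\in(0,1]$.\medskip

We recall some related results. For constant~$a$, heteroclinics were
constructed in~\cite{CSM,PSV,CS,CP,CMY} and, for degenerate wells,
in~\cite{DDPV}. For the fractional Laplacian and periodic~$a$, they were
obtained in~\cite{Hu} when the nonlinearity is odd or $s>\frac12$, while
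periodic media in higher dimension are treated in~\cite{CV}. Heteroclinic
and multibump orbits for $s>\frac12$ and slowly oscillating~$a$ were
constructed in~\cite{DPV17}.\medskip

Our general plan is the one of~\cite{DPV17,DPV19}, which goes back to the
variational theory of Hamiltonian systems, see e.g.~\cite{R,RCZ}: one
minimizes under a constraint, and observes that a transition lying near
$m_1$ or $m_2$ would become cheaper after a translation by $\theta$ or
$-\theta$. The use of a renormalized energy also comes
from~\cite{CMY,DPV19}. In~\cite{DPV19} the plan is carried out by means of
a viscous perturbation, an $L^2$ penalization, uniform H\"older estimates, a
double obstacle problem and nonlocal glueing. We replace these tools with
three observations.
\begin{itemize}
\item If the energy is renormalized separately for each length of
interaction, its long-range part is invariant under translations. It is also
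bounded from below in terms of the potential energy, as one sees by rounding
$Q$ to the nearest well. Fatou's Lemma then gives lower semicontinuity.
\item We constrain only the position of a step function that is nearest to
$Q$ in~$L^2(\R)$. This constraint passes to local limits and forces the limit
to be again a transition from $\zeta_1$ to~$\zeta_2$. Hence the limit of a
sequence of minimizers is an admissible competitor for each of them, and no
energy can escape to infinity.
\item The equation places $Q$, up to a smooth profile, in $H^{2s}(\R)$.
Since $2s>\frac12$, continuity and~\eqref{LIM} follow from the
Riemann-Lebesgue Lemma.
\end{itemize}
Locating a front by its $L^2$ projection on the translates of a profile is a
familiar device, see e.g.~\cite{Fusco}, and the second item is in the spirit
of concentration-compactness~\cite{Lions}. Besides elementary real and
Fourier analysis, the proof of Theorem~\ref{MAIN} uses only the compactness
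of the embedding of $H^s(J)$ into $L^2(J)$ for a bounded interval~$J$, see
Theorem~7.1 of~\cite{DNPV}.\medskip

The paper proceeds as follows. Section~\ref{S:NOT} introduces the energy and
the constraint, and Section~\ref{S:EN} contains the energy estimates.
Constrained minimizers are constructed in Section~\ref{S:MIN} and localized
in Section~\ref{S:LOC}. We remove the constraint in Section~\ref{S:FREE} and
complete the proof of Theorem~\ref{MAIN} in Section~\ref{S:ASY}.
Theorem~\ref{COUNTER} is proved in Appendix~\ref{APP}, which is not needed
for the rest of the paper.

\section{Notation}\label{S:NOT}

\begin{itemize}
\item Replacing $Q(x)$ with $(Q(r_0x)-\zeta_1)/(\zeta_2-\zeta_1)$, and
rescaling $K$, $W$ and $a$ accordingly, we assume that $r_0=1$, $\zeta_1=0$
and $\zeta_2=1$. We call a constant \emph{structural} if it depends only on
$K$, $W$, $\underline a$ and $\overline a$, and so not on~$a$. Setting
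$d(u):=\min\{u,1-u\}$, we have, with positive structural constants,
\begin{equation}\label{Wd}
c\,d(u)^2\le W(u)\le C\,d(u)^2\quad\text{and}\quad|W'(u)|\le C\,d(u)
\qquad\text{for all }u\in[0,1].
\end{equation}

\item We write $\|\cdot\|$ for the norm of $L^2(\R)$, and we set
$D_hQ(x):=Q(x+h)-Q(x)$, $H:=\chi_{(0,+\infty)}$ and
\[
X:=\big\{Q:\R\to[0,1]\ \text{ s.t. }\ Q-H\in L^2(\R)\big\}.
\]

\item For a bounded function $Q$ with $Q-H\in L^2(\R)$, the
\emph{renormalized energy} is
\[
I_a(Q):=T(Q)+\int_\R e_a[Q](x)\,dx\in(-\infty,+\infty],
\]
where
\begin{align*}
T(Q)&:=\frac14\int_{\{|h|>1\}}\big(\|D_hQ\|^2-|h|\big)\,K(h)\,dh,\\
e_a[Q](x)&:=\frac14\int_{\{|h|\le1\}}|D_hQ(x)|^2\,K(h)\,dh
+a(x)\,W(Q(x))\ge0.
\end{align*}
The integral defining $T$ converges absolutely. Indeed
$\|D_hH\|=\sqrt{|h|}$, so that
$\big|\|D_hQ\|-\sqrt{|h|}\big|\le2\|Q-H\|$, and, since $s>\frac14$,
\begin{equation}\label{TAIL}
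A_\rho:=\int_{\{|h|>\rho\}}\sqrt{|h|}\,K(h)\,dh<+\infty
\qquad\text{for all }\rho>0.
\end{equation}
Also $W(Q)\in L^1(\R)$, and $I_a(Q(\cdot-t))=I_{a(\cdot+t)}(Q)$ for all
$t\in\R$.

\item Given a measurable $Q:\R\to[0,1]$, we set
\[
F_Q(x):=\int_0^x\left(Q(y)-\frac12\right)dy,\qquad
\overline Q(x):=\int_x^{x+1}Q(y)\,dy=\frac12+F_Q(x+1)-F_Q(x).
\]
The function $\overline Q$ is $1$-Lipschitz. We say that $t$ is a
\emph{center} of $Q$ if it is a global minimum point of~$F_Q$. In this case
$t+z$ is a center of $Q(\cdot-z)$, for every $z\in\R$.

If $Q\in X$, then $F_Q(x)=|x|/2+O(\sqrt{|x|})$, so $Q$ has at least one
center. Moreover $\|Q-H(\cdot-t)\|^2=\|Q-H\|^2+2F_Q(t)$: the centers are the
jump points of the translates of $H$ nearest to~$Q$.

\item Given a compact interval $J$, possibly reduced to a point, we set
\[
\Gamma(J):=\{Q\in X\ \text{ s.t. $Q$ has a center in $J$}\}.
\]
\end{itemize}

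\section{Energy estimates}\label{S:EN}

We begin by bounding the energy from below.

\begin{lemma}\label{L:LOW}
For all $Q\in X$ and $h\in\R$,
\begin{equation}\label{ROUND}
\|D_hQ\|^2\ge|h|-4\sqrt{|h|}\,\|d(Q)\|.
\end{equation}
Consequently, for a structural constant $C$,
\begin{equation}\label{COER}
I_a(Q)\ge\frac12\int_\R e_a[Q]\,dx-C.
\end{equation}
\end{lemma}

\begin{proof}
Let $P:=\chi_{\{Q>1/2\}}$, so that $|Q-P|=d(Q)$. Since
$|P-H|\le4|Q-H|^2$, the function $P-H$ is integrable, and hence
$\int_\R D_hP=\int_\R D_hH=h$. As $D_hP$ takes values in $\{-1,0,1\}$, we get
$\|D_hP\|^2=\int_\R|D_hP|\ge|h|$. Therefore
$\|D_hQ\|\ge\sqrt{|h|}-2\|d(Q)\|$, and \eqref{ROUND} follows from the
inequality $\|D_hQ\|^2\ge2\sqrt{|h|}\,\|D_hQ\|-|h|$.

By \eqref{ROUND} and \eqref{TAIL}, we have $T(Q)\ge-A_1\|d(Q)\|$. By
\eqref{Wd}, we have $\int_\R e_a[Q]\ge c\,\underline a\,\|d(Q)\|^2$. Young's
inequality now gives~\eqref{COER}.
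\end{proof}

Next we fix a reference profile. We choose it cheaper than the sharp
step~$H$, which ensures that every function with low energy feels the
potential.

\begin{lemma}\label{L:REF}
There are structural constants $M\in\R$ and $c_1>0$ such that:
\begin{itemize}
\item[(a)] there is a smooth $Q^\sharp\in\Gamma(\{0\})$, equal to $H$ outside
$[-1,1]$, with $I_a(Q^\sharp(\cdot-t))\le M$ for all $a$ and $t$;
\item[(b)] if $Q\in X$ and $I_a(Q)\le M$, then $\int_\R W(Q)\,dx\ge c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell\in(0,1)$, let $Q^\sharp$ be smooth, nondecreasing and equal to $H$
outside $[-\ell,\ell]$, with $Q^\sharp(0)=\frac12$ and derivative at most
$1/\ell$. Then $0$ is a center of $Q^\sharp$. Since
$\int_\R|D_hQ^\sharp|=|h|$, we have
\[
\|D_hQ^\sharp\|^2\le|h|\,\min\{1,|h|/\ell\}.
\]
So $M:=I_{\overline a}(Q^\sharp)$ is finite and (a) holds. We claim that
$\ell$ can be fixed so that
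\begin{equation}\label{STEP}
M<\frac14\int_{\{|h|\le1\}}|h|\,K(h)\,dh.
\end{equation}
If $s\ge\frac12$, the right hand side is infinite. If $s<\frac12$, it exceeds
$M$ by
\[
\frac14\int_\R\big(|h|-\|D_hQ^\sharp\|^2\big)K(h)\,dh
-\overline a\int_\R W(Q^\sharp)\,dx
\ge\frac18\int_{\{|h|\le\ell/2\}}|h|\,K(h)\,dh-C\ell
\ge c\,\ell^{1-2s}-C\ell,
\]
which is positive for small~$\ell$. This proves~\eqref{STEP}.

By \eqref{STEP}, there is $\rho\in(0,1)$ such that
$M':=\frac14\int_{\{\rho<|h|\le1\}}|h|\,K(h)\,dh>M$. Using \eqref{ROUND} for
$|h|>\rho$ and dropping the other terms of the energy, which are
non-negative, we find that $I_a(Q)\ge M'-A_\rho\|d(Q)\|$ for all $Q\in X$.
Thus $I_a(Q)\le M$ implies that $\|d(Q)\|\ge(M'-M)/A_\rho$, and (b) follows
from~\eqref{Wd}.
\end{proof}

Finally, we show that each center carries a definite amount of energy.

\begin{lemma}\label{L:CEN}
There are structural constants $C$, $c_2>0$ such that, for every measurable
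$Q:\R\to[0,1]$,
\begin{equation}\label{AVE}
|Q-\overline Q|^2+d(\overline Q)^2\le C\,e_a[Q]\qquad\text{in }\R,
\end{equation}
and, if $t$ is a center of $Q$,
\begin{equation}\label{COST}
\int_{t-2}^{t+2}e_a[Q]\,dx\ge c_2.
\end{equation}
\end{lemma}

\begin{proof}
Since $K\ge\theta_0$ in $[-1,1]$, Jensen's inequality gives
\[
|Q(x)-\overline Q(x)|^2\le\int_0^1|D_hQ(x)|^2\,dh
\le\frac4{\theta_0}\,e_a[Q](x).
\]
As $d(\overline Q)\le d(Q)+|Q-\overline Q|$, this and \eqref{Wd}
prove~\eqref{AVE}.

If $t$ minimizes $F_Q$, then $\overline Q(t-1)\le\frac12\le\overline Q(t)$.
Hence $\overline Q(p)=\frac12$ for some $p\in[t-1,t]$, and so
$d(\overline Q)\ge\frac14$ in $\left[p-\frac14,p+\frac14\right]$. Integrating
\eqref{AVE} over this interval, we obtain~\eqref{COST}.
\end{proof}

\section{Compactness and constrained minimization}\label{S:MIN}

The next result says that a bound on the centers prevents the transition
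from being lost in the limit. We allow the modulation to vary along the
sequence, in order to obtain uniform estimates later on.

\begin{proposition}\label{P:COMP}
Let $a_n:\R\to[\underline a,\overline a]$ converge to $a$ weakly$^*$ in
$L^\infty(\R)$. Let $J$ be a compact interval and let $Q_n\in\Gamma(J)$ be
such that $\sup_nI_{a_n}(Q_n)<+\infty$. Then a subsequence of $Q_n$ converges
a.e.\ to some $Q\in\Gamma(J)$ and, along it, for every $R>0$,
\begin{equation}\label{LSC}
T(Q)\le\liminf_{n\to+\infty}T(Q_n)\qquad\text{and}\qquad
\int_{-R}^Re_a[Q]\,dx\le\liminf_{n\to+\infty}\int_{-R}^Re_{a_n}[Q_n]\,dx.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{COER}, the integrals $\int_\R e_{a_n}[Q_n]$ are bounded. Hence, by
\eqref{KER}, $Q_n$ is bounded in $H^s(k,k+1)$ for every integer~$k$, and a
subsequence converges in $L^2_{\rm loc}(\R)$ and a.e.\ to some
$Q:\R\to[0,1]$. We may also assume that some centers $t_n\in J$ of $Q_n$
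converge to $t\in J$. Since $F_{Q_n}\to F_Q$ locally uniformly, $t$ is a
center of~$Q$.

As $W(Q_n)\to W(Q)$ in $L^1(-R,R)$, we have
$\int_{-R}^Ra_nW(Q_n)\to\int_{-R}^RaW(Q)$. Applying Fatou's Lemma to the
interaction term, we obtain the second inequality in~\eqref{LSC}. In
particular, $e_a[Q]\in L^1(\R)$.

We now check that $Q\in X$. By \eqref{AVE}, both $Q-\overline Q$ and
$d(\overline Q)$ belong to $L^2(\R)$. Being Lipschitz, $d(\overline Q)$ tends
to zero at infinity, and so $\overline Q$ has a limit, equal to $0$ or~$1$,
at each end of the line. But $F_Q(x+1)-F_Q(x)=\overline Q(x)-\frac12$, and
$F_Q$ is bounded from below because $Q$ has a center. This forces
\[
\lim_{x\to-\infty}\overline Q(x)=0\qquad\text{and}\qquad
\lim_{x\to+\infty}\overline Q(x)=1.
\]
Thus $|\overline Q-H|=d(\overline Q)$ outside a bounded set, and therefore
$Q-H=(Q-\overline Q)+(\overline Q-H)\in L^2(\R)$.

It remains to consider $T$. For each $h$, Fatou's Lemma gives
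$\|D_hQ\|^2\le\liminf_n\|D_hQ_n\|^2$. Since $\|d(Q_n)\|$ is bounded,
\eqref{ROUND} shows that the functions $(\|D_hQ_n\|^2-|h|)K(h)$ lie above a
fixed multiple of $-\sqrt{|h|}\,K(h)$, which is integrable in $\{|h|>1\}$.
Another application of Fatou's Lemma gives the first inequality
in~\eqref{LSC}.
\end{proof}

\begin{corollary}\label{C:MIN}
For every compact interval $J$, the functional $I_a$ has a minimizer in
$\Gamma(J)$, and the minimum does not exceed~$M$.
\end{corollary}

\begin{proof}
The infimum is finite by \eqref{COER} and at most $M$ by
Lemma~\ref{L:REF}(a). We apply Proposition~\ref{P:COMP} to a minimizing
sequence, with $a_n:=a$. Adding the inequalities in \eqref{LSC} and letting
$R\to+\infty$, we see that the limit is a minimizer.
\end{proof}

\section{Localization of energy minimizers}\label{S:LOC}

Here we show that the energy of a constrained minimizer concentrates near its
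center, uniformly with respect to the modulation.

\begin{proposition}\label{P:LOC}
For every $\e>0$ there is $R>0$, depending only on $\e$, $K$, $W$,
$\underline a$ and $\overline a$, with the following property. If
$a:\R\to[\underline a,\overline a]$, $t\in\R$ and $Q$ minimizes $I_a$ in
$\Gamma(\{t\})$, then
\begin{equation}\label{LOC}
\int_{\{|x-t|>R\}}e_a[Q]\,dx\le\e.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Then, after translations, we find
$a_n:\R\to[\underline a,\overline a]$ and minimizers $Q_n$ of $I_{a_n}$ in
$\Gamma(\{0\})$ such that $\int_{\{|x|>n\}}e_{a_n}[Q_n]>\e$. We have
$I_{a_n}(Q_n)\le M$ and, up to a subsequence, $a_n$ converges weakly$^*$ to
some~$a$. Let $Q\in\Gamma(\{0\})$ be given by Proposition~\ref{P:COMP}. For
$n\ge R$,
\[
I_{a_n}(Q_n)\ge T(Q_n)+\int_{-R}^Re_{a_n}[Q_n]\,dx+\e.
\]
Using \eqref{LSC} and then letting $R\to+\infty$, we get
\[
\liminf_{n\to+\infty}I_{a_n}(Q_n)\ge I_a(Q)+\e,
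\]
and in particular $I_a(Q)$ is finite. On the other hand, $Q$ is a competitor
for each $Q_n$, and $W(Q)\in L^1(\R)$. Hence
$I_{a_n}(Q_n)\le I_{a_n}(Q)\to I_a(Q)$, which is a contradiction.
\end{proof}

\section{Unconstrained minimization}\label{S:FREE}

We now use the non-degeneracy of $a$ to keep the centers away from $m_1$
and~$m_2$.

\begin{proposition}\label{P:INT}
There is $\omega_0>0$, depending only on $K$, $W$, $\underline a$,
$\overline a$ and $\lambda:=\gamma/\osc a$, such that the following holds.
If \eqref{ND} is satisfied with $\omega\ge\omega_0$ and $Q$ minimizes $I_a$
in $\Gamma([m_1,m_2])$, then all the centers of $Q$ lie in $(m_1,m_2)$.
\end{proposition}

\begin{proof}
With $c_1$ and $c_2$ as in Lemmata~\ref{L:REF} and~\ref{L:CEN}, we fix $\e>0$
such that
\[
\e<c_2\qquad\text{and}\qquad
\left(1+\frac1\lambda\right)\frac{\e}{\underline a}<c_1.
\]
We take $R$ as in Proposition~\ref{P:LOC} and set $\omega_0:=2R+2$.

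Let $t\in[m_1,m_2]$ be a center of $Q$. Then $Q$ minimizes $I_a$ in
$\Gamma(\{t\})$ as well, so \eqref{LOC} holds. Comparing \eqref{LOC} with
\eqref{COST}, we see that every center of $Q$ is within distance $R+2$
of~$t$.

Suppose that $Q$ has a center in $(-\infty,m_1]$. Then
$m_1\le t\le m_1+R+2$, whence
\[
[t-R,t+R]\subseteq[m_1-\omega,m_1+\omega]\qquad\text{and}\qquad
t+\theta\in[m_1,m_2].
\]
The second fact gives that $Q(\cdot-\theta)\in\Gamma([m_1,m_2])$. The first
gives that $a(x+\theta)-a(x)\le-\gamma$ for $|x-t|\le R$, while everywhere
$a(x+\theta)-a(x)\le\gamma/\lambda$. By minimality, Lemma~\ref{L:REF}(b)
and~\eqref{LOC},
\begin{align*}
0&\le I_a(Q(\cdot-\theta))-I_a(Q)
=\int_\R\big(a(x+\theta)-a(x)\big)\,W(Q(x))\,dx\\
&\le-\gamma\int_\R W(Q)\,dx
+\gamma\left(1+\frac1\lambda\right)\int_{\{|x-t|>R\}}W(Q)\,dx
\le-\gamma\,c_1+\gamma\left(1+\frac1\lambda\right)\frac{\e}{\underline a}<0,
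\end{align*}
which is absurd. A center in $[m_2,+\infty)$ is excluded in the same way, by
comparison with $Q(\cdot+\theta)$.
\end{proof}

\begin{corollary}\label{C:SOL}
Under either assumption of Theorem~\ref{MAIN}, equation \eqref{EQ} has a
solution $Q\in X$.
\end{corollary}

\begin{proof}
In case (i), let $Q$ minimize $I_a$ in $\Gamma([m_1,m_2])$. In case (ii), let
$Q$ minimize $I_a$ in $\Gamma([0,p])$, where $p$ is a period of~$a$. Given
$\varphi\in C^\infty_0(\R)$ and $\tau\in\R$, we set
\[
Q_\tau:=\min\big\{1,\max\{0,Q+\tau\varphi\}\big\}\in X.
\]
We claim that $I_a(Q)\le I_a(Q_\tau)$ if $|\tau|$ is small.

In case (i), since $F_Q$ is continuous and tends to $+\infty$ at both ends,
Proposition~\ref{P:INT} gives that $\min_{\R\setminus(m_1,m_2)}F_Q>\min_\R
F_Q$. This strict inequality persists for $F_{Q_\tau}$ when $|\tau|$ is
small, because $|F_{Q_\tau}-F_Q|\le|\tau|\,\|\varphi\|_{L^1(\R)}$. Hence
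$Q_\tau\in\Gamma([m_1,m_2])$. In case (ii), a translation by a multiple of
$p$ moves $Q_\tau$ into $\Gamma([0,p])$ and preserves its energy. The claim
follows in both cases.

The truncation increases neither the absolute values of the increments nor
the potential. So $I_a(Q)\le I_a(Q_\tau)\le I_a(Q+\tau\varphi)$ for small
$|\tau|$. Furthermore,
\[
\int_\R D_hQ\,D_h\varphi\,dx
=\int_\R Q(x)\,\big(2\varphi(x)-\varphi(x+h)-\varphi(x-h)\big)\,dx,
\]
and the second difference of $\varphi$ is $O(\min\{h^2,1\})$ in $L^1(\R)$.
Therefore, by Fubini's Theorem,
\[
I_a(Q+\tau\varphi)-I_a(Q)
=\tau\int_\R\big(Q\,\LL\varphi+a\,W'(Q)\,\varphi\big)\,dx+O(\tau^2).
\]
The coefficient of $\tau$ must vanish, as desired.
\end{proof}

\section{Asymptotics of solutions and proof of Theorem~\ref{MAIN}}
\label{S:ASY}

It only remains to study the solution obtained in Corollary~\ref{C:SOL}.

\begin{lemma}\label{L:ASY}
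Let $Q\in X$ be a solution of \eqref{EQ}. Then $Q$ has a continuous
representative, which tends to $0$ at $-\infty$ and to $1$ at $+\infty$.
\end{lemma}

\begin{proof}
Let $v:=Q-Q^\sharp\in L^2(\R)$. By \eqref{KER}, we have
$|\LL Q^\sharp(x)|\le C(1+|x|)^{-2s}$, which is square integrable since
$s>\frac14$. Recalling \eqref{Wd}, we get that, in the sense of
distributions,
\[
\LL v=f:=-a\,W'(Q)-\LL Q^\sharp\in L^2(\R).
\]
The operator $\LL$ is the Fourier multiplier with symbol
\[
\sigma(\xi):=\int_\R\big(1-\cos(h\xi)\big)\,K(h)\,dh\in
\big[0,C|\xi|^{2s}\big],
\]
and so $\sigma\hat v=\hat f$. For $|\xi|\ge1$, restricting the integral to
$|h|\le1/|\xi|$ shows that $\sigma(\xi)\ge c\,|\xi|^{2s}$. Hence
$v\in H^{2s}(\R)$. Since $2s>\frac12$, the Cauchy-Schwarz inequality gives
$\hat v\in L^1(\R)$. By the Riemann-Lebesgue Lemma, $v$ is continuous and
vanishes at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
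Corollary~\ref{C:SOL} and Lemma~\ref{L:ASY} provide a continuous solution
$Q^\star:\R\to[0,1]$ satisfying~\eqref{LIM}. The last two assertions of the
theorem are routine, and we check them now. We set $g:=-a\,W'(Q^\star)$.

Let $a$ be continuous. The mollifications $Q_\e$ and $g_\e$ of $Q^\star$ and
$g$ satisfy $\LL Q_\e=g_\e$ pointwise. Also, $Q_\e\to Q^\star$ uniformly and
$g_\e\to g$ locally uniformly. Let $\phi\ge Q^\star$ be bounded, measurable
and of class $C^2$ near a point $x_0$ where $\phi(x_0)=Q^\star(x_0)$. For
$\tau>0$, let $\phi_\tau(x):=\phi(x)+\tau(x-x_0)^2/(1+(x-x_0)^2)$. Then, as
$\e\searrow0$, the function $Q_\e-\phi_\tau$ attains its global maximum at
points $x_\e\to x_0$, where
$\LL\phi_\tau(x_\e)\le\LL Q_\e(x_\e)=g_\e(x_\e)$. Letting $\e\searrow0$ and
then $\tau\searrow0$, we get $\LL\phi(x_0)\le g(x_0)$. Test functions
touching from below are treated in the same way, so $Q^\star$ is a viscosity
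solution.

Let now $a$ be Lipschitz, and let $v$ and $f$ be as in the proof of
Lemma~\ref{L:ASY}. Since $v\in H^{2s}(\R)$, for $|h|\le1$ we have
\[
\|D_hg\|\le C\big(\|D_hv\|+|h|\big)\le C\,|h|^{\min\{2s,1\}},
\]
with $C$ independent of $h$. Moreover $\LL Q^\sharp\in H^1(\R)$. Thus
$f\in H^\beta(\R)$ for some $\beta>\frac12$, and so
$\sigma\hat v=\hat f\in L^1(\R)$. The truncated operators in \eqref{OP} have
non-negative symbols which increase to $\sigma$ as $\varrho\searrow0$. By
dominated convergence, their values on $v$ converge uniformly to~$f$. Hence
$\LL Q^\star(x)=g(x)$ for every $x\in\R$.
\end{proof}

\appendix

\section{Non-existence of heteroclinics when $\omega$ is not large}
\label{APP}

Here we prove Theorem~\ref{COUNTER}. The idea is that an increasing
modulation pushes the transition in one direction, and that two small bumps,
which suffice for \eqref{ND}, cannot hold it back. The balance of forces is
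computed with the Hamiltonian introduced in~\cite{CSM}.

\begin{proof}[Proof of Theorem~\ref{COUNTER}]
As before, we assume that $\zeta_1=0$ and $\zeta_2=1$. We choose $m_1:=2$,
$m_2:=4$, $\omega:=\frac14$ and $\theta:=1$. Let $b_0$, $b_1:\R\to[0,1]$ be
smooth functions with the following properties: $b_0$ is nondecreasing, equal
to $0$ in $(-\infty,6]$ and to $1$ in $[7,+\infty)$, while $b_1$ equals $1$
within distance $\frac14$ of $\{2,4\}$ and vanishes at distance larger than
$\frac12$ from $\{2,4\}$. For $\delta\in(0,1]$, the function
\[
a:=2+\e\,(b_0+\delta\,b_1)
\]
takes values in $[2,2+\e]$ and satisfies \eqref{ND} with $\gamma:=\e\delta$.

Suppose that $Q:\R\to[0,1]$ is a solution of \eqref{EQ}
satisfying~\eqref{LIM}. We recall from Propositions~2.8 and~2.9 of~\cite{Sil}
that, if $u\in L^\infty(\R)$ and $\alpha\in(0,1)$, then
$\sqrt{-\Delta}\,u\in L^\infty(\R)$ implies $u\in C^{0,\alpha}(\R)$, and
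$\sqrt{-\Delta}\,u\in C^{0,\alpha}(\R)$ implies $u\in C^{1,\alpha}(\R)$.
Applying these facts in turn, we find that $Q\in C^{1,\alpha}(\R)$.

Let $P_y(x):=y/(\pi(x^2+y^2))$, and let $U(\cdot,y):=P_y*Q$ be the harmonic
extension of $Q$ to $\{y>0\}$, where $0<U<1$. Then
\begin{equation}\label{GRAD}
U_x=P_y*Q'\qquad\text{and}\qquad
U_y=-P_y*\sqrt{-\Delta}\,Q=P_y*\big(a\,W'(Q)\big)
\end{equation}
are bounded and continuous up to $\{y=0\}$. Since $|\nabla P_y|=P_y/y$, where
the gradient is taken in $(x,y)$, we also have
\begin{equation}\label{DEC}
|\nabla U|\le\frac{\min\{U,1-U\}}{y}.
\end{equation}

We first claim that, for a constant $C_*$ depending only on $W$,
\begin{equation}\label{HAR}
0<\max_{[0,7]}W(Q)\le C_*\min_{[0,7]}W(Q).
\end{equation}
Indeed, by \eqref{Wd}, $|a\,W'(Q)|\le\Lambda Q$ for some $\Lambda$ depending
only on~$W$. So \eqref{GRAD} gives $|U_y|\le\Lambda U$, whence
$e^{-\Lambda}U(x,1)\le Q(x)\le e^\Lambda U(x,1)$. By \eqref{DEC}, we have
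$|U_x(x,1)|\le U(x,1)$. It follows that $0<Q(x)\le e^{2\Lambda+7}Q(x')$ for
all $x$, $x'\in[0,7]$. The same argument applies to $1-Q$, and \eqref{HAR}
follows from~\eqref{Wd}.

Next we claim that
\begin{equation}\label{BAL}
\int_\R a'(x)\,W(Q(x))\,dx=0.
\end{equation}
To see this, let
\[
\mathcal H(x):=\frac12\int_0^{+\infty}\big(U_x^2(x,y)-U_y^2(x,y)\big)\,dy.
\]
For fixed $y>0$, \eqref{LIM} implies that $\min\{U,1-U\}\to0$ as
$x\to\pm\infty$. Hence, by \eqref{DEC}, the boundedness of $\nabla U$ and
dominated convergence, $\mathcal H(x)\to0$ as $x\to\pm\infty$. Since $U$ is
harmonic, the vector field $\big(\frac12(U_x^2-U_y^2),\,U_xU_y\big)$ is
divergence free. We compute its flux through the boundary of
$(-R,R)\times(0,Y)$ and let $Y\to+\infty$. By \eqref{GRAD} and \eqref{DEC},
\[
\mathcal H(R)-\mathcal H(-R)=\int_{-R}^RU_x(x,0)\,U_y(x,0)\,dx
=\int_{-R}^Ra\,\big(W(Q)\big)'\,dx.
\]
Integrating by parts and letting $R\to+\infty$, we obtain~\eqref{BAL}.

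Finally, $a'$ is supported in $[0,7]$, $b_0'\ge0$ and $\int_\R b_0'=1$. So
\eqref{HAR} and \eqref{BAL} give
\[
0\ge\e\,\Big(1-C_*\,\delta\,\|b_1'\|_{L^1(\R)}\Big)\min_{[0,7]}W(Q).
\]
This is impossible if $\delta$ is small enough, depending only on $W$
and~$b_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional
Laplacians II: existence, uniqueness, and qualitative properties of
solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

\bibitem{CSM} X. Cabr\'e and J. Sol\`a-Morales, \emph{Layer solutions in a
half-space for boundary reactions}, Comm. Pure Appl. Math. 58 (2005),
1678--1732.

\bibitem{CMY} K.-S. Chen, C. B. Muratov and X. Yan, \emph{Layer solutions for
a one-dimensional nonlocal model of Ginzburg-Landau type}, Math. Model. Nat.
Phenom. 12 (2017), 68--90.

\bibitem{CP} M. Cozzi and T. Passalacqua, \emph{One-dimensional solutions of
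non-local Allen-Cahn-type equations with rough kernels}, J. Differential
Equations 260 (2016), 6638--6696.

\bibitem{CV} M. Cozzi and E. Valdinoci, \emph{Plane-like minimizers for a
non-local Ginzburg-Landau-type energy in a periodic medium}, J. \'Ec.
polytech. Math. 4 (2017), 337--388.

\bibitem{DDPV} F. De Pas, S. Dipierro, M. Piccinini and E. Valdinoci,
\emph{Heteroclinic connections for fractional Allen-Cahn equations with
degenerate potentials}, arXiv:2505.20054.

\bibitem{DNPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012),
521--573.

\bibitem{DPV17} S. Dipierro, S. Patrizi and E. Valdinoci, \emph{Chaotic orbits
for systems of nonlocal equations}, Comm. Math. Phys. 349 (2017), 583--626.

\bibitem{DPV19} S. Dipierro, S. Patrizi and E. Valdinoci, \emph{Heteroclinic
connections for nonlocal equations}, Math. Models Methods Appl. Sci. 29
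(2019), 2585--2636; arXiv:1711.01491.

\bibitem{survey} S. Dipierro, S. Patrizi and E. Valdinoci, \emph{A fractional
glance to the theory of edge dislocations}, arXiv:2110.07134.

\bibitem{Fusco} G. Fusco, \emph{Layered solutions to the vector Allen-Cahn
equation in $\R^2$. Characterization of minimizers and a new approach to
heteroclinic connections}, arXiv:1609.05306.

\bibitem{Hu} Y. Hu, \emph{Existence results for a perturbed problem involving
fractional Laplacians}, Abstr. Appl. Anal. (2014), Art. ID 548301.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in
the calculus of variations. The locally compact case, part~1}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{PSV} G. Palatucci, O. Savin and E. Valdinoci, \emph{Local and global
minimizers for a variational energy involving a fractional norm}, Ann. Mat.
Pura Appl. 192 (2013), 673--718.

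\bibitem{R} P. H. Rabinowitz, \emph{Periodic and heteroclinic orbits for a
periodic Hamiltonian system}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6
(1989), 331--346.

\bibitem{RCZ} P. H. Rabinowitz and V. Coti Zelati, \emph{Multichain-type
solutions for Hamiltonian systems}, Electron. J. Differ. Equ. Conf. 5 (2000),
223--235.

\bibitem{Sil} L. Silvestre, \emph{Regularity of the obstacle problem for a
fractional power of the Laplace operator}, Comm. Pure Appl. Math. 60 (2007),
67--112.

\end{thebibliography}

\end{document}
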